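\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\G}{\mathcal G}
\newcommand{\Semi}{\mathcal S}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\FE}{\mathsf{FE}}
\newcommand{\dmap}{\mathbf d}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Tight groupoids by counting]{Tight groupoids of left cancellative small categories: amenability by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ortega and Pardo on amenability of the tight groupoid of a Zappa--Sz\'ep product. The proof writes down the approximate invariant densities, and it needs neither pseudo freeness nor their property $(\bigstar)$. We also give short proofs of their groupoid model and of a corrected form of their simplicity criterion.
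\end{abstract}

\maketitle

\section*{Introduction}

Spielberg \cite{S1,S2} attached a groupoid and a $C^*$-algebra to each left cancellative small category $\Lambda$. Donsig and Milan \cite{DM} related his construction to Exel's tight algebras \cite{E1}, and Zappa--Sz\'ep products brought self-similar actions within its scope \cite{BKQS}.

For finitely aligned $\Lambda$, Ortega and Pardo \cite{OP} describe the algebras of $\Lambda$ by the tight groupoid of an inverse semigroup $\Semi_\Lambda$ (Theorem 4.16), and state a simplicity criterion (Theorem 6.7). Their paper culminates in Theorem 8.16, which is our main concern. It says that the tight groupoid of $\Lambda\rtimes^\varphi G$ is amenable under the following hypotheses: $\Lambda$ is a $\Gamma$-graph over a join-semilattice $\Gamma\subseteq Q$, the groups $Q$ and $G$ are countable and amenable, the action is pseudo free and preserves degrees, and $\Lambda$ has a finiteness property $(\bigstar)$. All statements and numbers quoted from \cite{OP} are those of the arXiv version of June 2019.

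Their proof passes to the kernel of a cocycle into $Q$, exhausts this kernel by subgroupoids, and builds a cocycle into $G$ on each of these. It then identifies the groupoid of $\Lambda$ with a semigroup action groupoid, and concludes by permanence theorems from \cite{AR,RW} and the amenability theorem of Renault and Williams \cite{RW}. Actions of groupoids are treated in \cite{OP2}. Recently, Christensen and Neshveyev \cite{CN} characterized amenability for pseudo free actions on graphs and row-finite $k$-graphs. Their tools are again permanence results, obtained through nuclearity.

Here we use only the definition of amenability. From each path we select finitely many initial segments, in such a way that the partial shifts respect most of the selections, and we average over them. Two F{\o}lner sets and the pigeonhole principle give the estimate. No groupoid cocycle, permanence theorem or operator algebra is involved, and pseudo freeness, $(\bigstar)$ and countability are not needed. The model is the classical proof that a free group acts amenably on its boundary, by averaging over initial segments of a ray (see \cite[Chapter 5]{BO}). The average over $Q$ plays the part of the cocycle reduction in \cite[Proposition 9.3]{S1} and \cite[Corollary 4.5]{RW}. The new step is the selection in Proposition \ref{select}.

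We also treat the other two theorems. For these we shorten arguments that go back to \cite{S1,DM,EP,OP} (see also \cite{Li} for criteria without finite alignment), and we quote general theorems on groupoid algebras, as \cite{OP} does. The simplicity criterion cannot be proved as stated there, because two of its implications are false. We prove a corrected statement and give counterexamples to those two implications.

Section 1 fixes notation. Section 2 computes the tight groupoid and identifies its algebras. Section 3 deals with simplicity. Section 4 proves amenability; from the earlier sections it needs only Lemma \ref{ideal} and Subsection \ref{paths}.

\section{Basic facts}

\subsection{Small categories}
Throughout, $\Lambda$ is a small category, $\Lambda^0$ is its set of identities, and $\alpha\beta$ is defined when $s(\alpha)=r(\beta)$. We assume that $\Lambda$ is \emph{left cancellative}: $\alpha\beta=\alpha\gamma$ implies $\beta=\gamma$. An \emph{ideal} is a subset $I$ with $I\Lambda\subseteq I$. We also assume that $\Lambda$ is \emph{finitely aligned}: each ideal $\alpha\Lambda\cap\beta\Lambda$ is generated by a finite, possibly empty, set $\alpha\vee\beta$.

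We write $\alpha\le\beta$ if $\beta\in\alpha\Lambda$, and call $\alpha$ an \emph{initial segment} of $\beta$. We write $\alpha\Cap\beta$ if $\alpha\Lambda\cap\beta\Lambda\neq\emptyset$. The family $\FE(\alpha)$ consists of the finite sets $F\subseteq r(\alpha)\Lambda$ such that every $\delta\ge\alpha$ satisfies $\delta\Cap\gamma$ for some $\gamma\in F$.

\subsection{Inverse semigroups}
Let $\tau^\alpha\colon s(\alpha)\Lambda\to\alpha\Lambda$ be the bijection $\beta\mapsto\alpha\beta$, and let $\sigma^\alpha$ be its inverse. These maps, together with the empty map $0$, generate an inverse semigroup $\Semi_\Lambda$ of partial bijections of $\Lambda$. We identify each idempotent with its domain.

\begin{lemma}\label{ideal}
The domain of each $u\in\Semi_\Lambda$ is a finitely generated ideal. If $\beta\in\dom u$, then $s(u(\beta))=s(\beta)$ and $u(\beta\gamma)=u(\beta)\gamma$ for all $\gamma\in s(\beta)\Lambda$.
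\end{lemma}
\begin{proof}
The two identities hold for the generators and pass to products. The first assertion follows by induction from finite alignment, since $\dom(u\tau^\alpha)=\sigma^\alpha(\alpha\Lambda\cap\dom u)$ and $\dom(u\sigma^\alpha)=\tau^\alpha(s(\alpha)\Lambda\cap\dom u)$.
\end{proof}

Let $\Semi$ be an inverse semigroup with zero, and let $\mathcal E$ be its set of idempotents. A \emph{filter} is a nonempty, upward closed subset of $\mathcal E\setminus\{0\}$ that is closed under products. Filters carry the topology of $\{0,1\}^{\mathcal E}$. Maximal filters are \emph{ultrafilters}; a filter $\eta$ is one exactly when every $e\notin\eta$ is orthogonal to a member of $\eta$. The filters in the closure of the ultrafilters are \emph{tight}.

An element $u$ sends a tight filter $\eta\ni u^*u$ to the tight filter generated by $u\eta u^*$. The ample groupoid $\G_{tight}(\Semi)$ consists of the germs $[u,\eta]$, where $[u,\eta]=[w,\eta]$ if $ue=we$ for some $e\in\eta$. The germs of a fixed $u$ form an open bisection. See \cite{E1,EP}.

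A \emph{cover} of $e\in\mathcal E$ is a finite set of idempotents $e_i\le e$ such that no nonzero idempotent below $e$ is orthogonal to all of them. A $*$-representation $\pi$ of $\Semi$ with $\pi(0)=0$ is \emph{cover-to-join} if $\pi(e)=\bigvee_i\pi(e_i)$ for every cover.

An ample groupoid is \emph{minimal} if all its orbits are dense, and \emph{effective} if the interior of its isotropy consists of units. We write $A_R(\G)$ for its Steinberg algebra over a unital commutative ring $R$. The following general facts are used only in Theorems \ref{algebras} and \ref{simple}.

\begin{theorem}\label{general}
\begin{enumerate}
\item For countable $\Semi$, the algebras $C^*(\G_{tight}(\Semi))$ and $A_R(\G_{tight}(\Semi))$ are universal for cover-to-join representations of $\Semi$, in $C^*$-algebras and in $R$-algebras respectively \textup{(\cite[Theorem 13.3]{E1}, \cite[Theorem 6.1]{E2}, \cite[Section 2]{SS})}.
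\item Let $\G$ be a second countable, Hausdorff, minimal, effective ample groupoid. Then $A_K(\G)$ is simple for every field $K$ \textup{\cite[Theorem 3.5]{St}}, and $C^*(\G)$ is simple if and only if $C^*(\G)=C^*_r(\G)$ \textup{\cite[Theorem 5.1]{BCFS}}.
\end{enumerate}
\end{theorem}

\section{The tight groupoid}

\subsection{Path models}\label{paths}
A \emph{path} is a nonempty subset $x\subseteq\Lambda$ that is hereditary and upward directed for $\le$. Give the set $\Lambda^*$ of paths the topology of $\{0,1\}^\Lambda$. Let $\Lambda^{**}$ be the set of maximal paths, let $X$ be its closure in $\Lambda^*$, and put $Z(\alpha)=\{x\in X:\alpha\in x\}$.

\begin{proposition}\label{model}
The map $x\mapsto\eta_x=\{e\in\mathcal E:e\cap x\ne\emptyset\}$ is a homeomorphism from $X$ onto the tight filters of $\Semi_\Lambda$, and it takes $\Lambda^{**}$ onto the ultrafilters. Each $Z(\alpha)$ is nonempty, compact and open.
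\end{proposition}
\begin{proof}
Call a filter $\eta$ \emph{prime} if, whenever $e=\alpha_1\Lambda\cup\dots\cup\alpha_n\Lambda$ belongs to $\eta$, so does some $\alpha_i\Lambda$. This is a closed condition. Ultrafilters are prime: otherwise each $\alpha_i\Lambda$ would be disjoint from some $e_i\in\eta$, giving $ee_1\cdots e_n=0$.

For a path $x$, the set $\eta_x$ is a filter because $x$ is directed, and it is prime because $x$ is hereditary. Conversely, if $\eta$ is prime, then $x=\{\alpha:\alpha\Lambda\in\eta\}$ is a path and $\eta=\eta_x$, by Lemma \ref{ideal}. So paths correspond to prime filters, and the correspondence preserves inclusion. It is a homeomorphism, because $\alpha_1\Lambda\cup\dots\cup\alpha_n\Lambda$ meets $x$ exactly when some $\alpha_i$ lies in $x$.

Every filter lies in an ultrafilter, so maximal paths correspond to ultrafilters, and $Z(\alpha)\ne\emptyset$. Taking closures gives the first assertion. Finally, the tight filters containing $\alpha\Lambda$ form a closed subset of $\{0,1\}^{\mathcal E}$, so $Z(\alpha)$ is compact.
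\end{proof}

From now on $\G=\G_{tight}(\Semi_\Lambda)$ has unit space $X$. By Lemma \ref{ideal}, for $\beta\in\dom u$ the restriction of $u$ to $\beta\Lambda$ is $\tau^{u(\beta)}\sigma^\beta$. Since $\eta_x$ is generated by the ideals $\beta\Lambda$ with $\beta\in x$, it follows that $u\cdot x$ is the hereditary closure of $u(x\cap\dom u)$, and that
\begin{equation}\label{germ}
[u,x]=[w,x]\iff u(\beta)=w(\beta)\text{ for some }\beta\in x\cap\dom u\cap\dom w.
\end{equation}
In particular, $\G$ is covered by the compact open bisections
\[
\Theta(\alpha,\beta)=\{[\tau^\alpha\sigma^\beta,x]:x\in Z(\beta)\},\qquad s(\alpha)=s(\beta).
\]
By \eqref{germ}, $[\tau^\alpha\sigma^\beta,x]$ is a unit exactly when $x$ contains some $\beta\gamma$ with $\alpha\gamma=\beta\gamma$. So, if $\Lambda$ is also right cancellative, each $\Theta(\alpha,\beta)$ either lies in $X$ or misses $X$. Then $X$ is closed in $\G$, and $\G$ is Hausdorff.

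\subsection{Universal representations}
The $C^*$-algebra $C^*(\Lambda)$ and the $*$-algebra $R\Lambda$ (with $R$-linear involution) are universal for families $(T_\alpha)_{\alpha\in\Lambda}$ such that the $P_\alpha=T_\alpha T_\alpha^*$ are commuting idempotents and
\begin{enumerate}
\item[(i)] $T_\alpha^*T_\alpha=T_{s(\alpha)}$,
\item[(ii)] $T_\alpha T_\beta=T_{\alpha\beta}$ when $s(\alpha)=r(\beta)$,
\item[(iii)] $P_\alpha P_\beta=\bigvee_{\gamma\in\alpha\vee\beta}P_\gamma$,
\item[(iv)] $T_v=\bigvee_{\gamma\in F}P_\gamma$ for $v\in\Lambda^0$ and $F\in\FE(v)$.
\end{enumerate}

\begin{theorem}\label{algebras}
If $\Lambda$ is countable, then $C^*(\Lambda)\cong C^*(\G)$ and $R\Lambda\cong A_R(\G)$.
\end{theorem}
\begin{proof}
By Theorem \ref{general}(1), it suffices to show that $T_\alpha=\pi(\tau^\alpha)$ is a bijective correspondence between such families and cover-to-join representations. Given $\pi$, relations (i) and (ii) already hold in $\Semi_\Lambda$, while (iii) and (iv) come from covers.

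Conversely, let a family be given. For a finitely generated ideal $I$, let $P_I$ be the join of the $P_\alpha$ over a finite generating set. By (i)--(iii), this is independent of the generators, $P_IP_J=P_{I\cap J}$, and $P_{\alpha J}=T_\alpha P_JT_\alpha^*$ for $J\subseteq s(\alpha)\Lambda$. Hence
\[
P_IT_\alpha=T_\alpha P_{\sigma^\alpha(\alpha\Lambda\cap I)},\qquad
P_IT_\alpha^*=T_\alpha^*P_{\tau^\alpha(s(\alpha)\Lambda\cap I)}.
\]
Let $W$ be a word in the $T_\alpha$ and $T_\alpha^*$, and let $u$ be the same word in the $\tau^\alpha$ and $\sigma^\alpha$. Induction on the length gives
\[
W=WP_{\dom u},\qquad WT_\beta=T_{u(\beta)}\quad(\beta\in\dom u).
\]
So $u$ determines $WP_\beta$ for each generator $\beta$ of $\dom u$, and therefore determines $W$. Thus $\pi(u)=W$ defines a representation, and $\pi(e)=P_e$ for idempotents $e$.

Let $\{e_i\}$ cover $e$, and put $I=\bigcup_ie_i$. For $\alpha\in e$, any finite generating set of $J=\sigma^\alpha(\alpha\Lambda\cap I)$ lies in $\FE(s(\alpha))$. By (iv), $P_\alpha=P_{\alpha J}\le P_I$. Hence $P_e=P_I=\bigvee_iP_{e_i}$.
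\end{proof}

\section{Simplicity}

The conditions considered in \cite{OP} are the following.
\begin{enumerate}
\item[(A)] If $r(\alpha)=r(\beta)$, $s(\alpha)=s(\beta)$ and $\alpha\delta\Cap\beta\delta$ for all $\delta\in s(\alpha)\Lambda$, then some $F\in\FE(s(\alpha))$ satisfies $\alpha\gamma=\beta\gamma$ for all $\gamma\in F$.
\item[(B)] For all $\alpha,\beta$, some $F\in\FE(\alpha)$ satisfies $s(\beta)\Lambda s(\gamma)\neq\emptyset$ for all $\gamma\in F$.
\end{enumerate}

\begin{lemma}\label{cylinders}
\begin{enumerate}
\item At a maximal path $x$, the sets $Z(\delta)$ with $\delta\in x$ form a neighbourhood basis.
\item A finite set $F\subseteq r(\alpha)\Lambda$ lies in $\FE(\alpha)$ if and only if $Z(\alpha)\subseteq\bigcup_{\gamma\in F}Z(\gamma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Proposition \ref{model}, $Z(\delta)$ meets $Z(\gamma)$ exactly when $\delta\Cap\gamma$.

(1) If $\gamma\notin x$, then $\gamma\Lambda$ is disjoint from a member of the ultrafilter $\eta_x$. So $Z(\delta)$ misses $Z(\gamma)$ for some $\delta\in x$. Now use that $x$ is directed.

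(2) By (1) and the density of maximal paths, the open set $Z(\alpha)\setminus\bigcup_FZ(\gamma)$ is nonempty exactly when it contains some $Z(\delta)$ with $\delta\ge\alpha$. This says that $F\notin\FE(\alpha)$.
\end{proof}

\begin{proposition}\label{criteria}
The groupoid $\G$ is minimal if and only if \textup{(B)} holds. If $\G$ is effective, then \textup{(A)} holds. The converse is true if $\G$ is Hausdorff or $X=\Lambda^{**}$.
\end{proposition}
\begin{proof}
The orbit of $x$ meets $Z(\beta)$ exactly when $x$ contains some $\gamma$ with $s(\beta)\Lambda s(\gamma)\ne\emptyset$. Indeed, if $\beta\in u\cdot x$, then $u(\gamma)=\beta\delta$ for some $\gamma\in x$ and $\delta\in s(\beta)\Lambda s(\gamma)$. Conversely, given such $\gamma$ and $\delta$, take $u=\tau^{\beta\delta}\sigma^\gamma$. Every nonempty open set contains some $Z(\beta)$. So $\G$ is minimal exactly when, for each $\beta$, the sets $Z(\gamma)$ of this kind cover every $Z(\alpha)$. By compactness and Lemma \ref{cylinders}(2), this is (B).

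Next, $u=\tau^\alpha\sigma^\beta$ maps $Z(\beta\delta)$ onto $Z(\alpha\delta)$. If $u$ moves a point of $Z(\beta)$, then it moves a nonempty open set off itself, and hence moves some $Z(\beta\delta)$ off itself. Thus $\Theta(\alpha,\beta)$ lies in the isotropy exactly when $\alpha\delta\Cap\beta\delta$ for all $\delta$. Also, $\Theta(\alpha,\beta)$ consists of units exactly when the sets $Z(\beta\gamma)$ with $\alpha\gamma=\beta\gamma$ cover $Z(\beta)$. By compactness and Lemma \ref{cylinders}(2), condition (A) therefore says that every $\Theta(\alpha,\beta)$ contained in the isotropy consists of units. So effectiveness implies (A).

Assume (A), and let $U$ be the interior of the isotropy. By Lemma \ref{cylinders}(1), a germ in $U$ at a maximal path lies in some $\Theta(\alpha,\beta)\subseteq U$, so it is a unit. If $X=\Lambda^{**}$, these germs are all of $U$. In general they are dense in $U$, which suffices when $\G$ is Hausdorff, since $X$ is then closed.
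\end{proof}

\begin{theorem}\label{simple}
Let $\Lambda$ be countable and let $K$ be a field.
\begin{enumerate}
\item If $C^*(\Lambda)$ or $K\Lambda$ is simple, then \textup{(A)} and \textup{(B)} hold.
\item Suppose that $\G$ is Hausdorff and that \textup{(A)} and \textup{(B)} hold. Then $K\Lambda$ is simple, and $C^*(\Lambda)$ is simple if and only if $C^*(\G)=C^*_r(\G)$.
\end{enumerate}
\end{theorem}
\begin{proof}
We use Theorem \ref{algebras} and Proposition \ref{criteria}. Part (2) is then Theorem \ref{general}(2). For (1), each orbit gives a nonzero representation, on the vector space or Hilbert space having that orbit as basis, in which bisections act as partial permutations. By simplicity it is faithful. It kills $1_{Z(\beta)}$ if the orbit misses $Z(\beta)$, so $\G$ is minimal. It kills $1_B-1_{s(B)}$ for every compact open bisection $B$ in the isotropy, so $\G$ is effective.
\end{proof}

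According to \cite[Theorem 6.7]{OP}, conditions (A) and (B) imply simplicity of both algebras whenever $\G$ is Hausdorff or $X=\Lambda^{**}$. The next two examples show that this is too much to ask.

In both, $\Lambda$ is a monoid of injective self-maps of a compact ultrametric space $C$. The images $\alpha(C)$ are exactly the balls, and $\alpha\le\beta$ means $\alpha(C)\supseteq\beta(C)$. Balls are nested or disjoint, so $\Lambda$ is finitely aligned. Moreover $X=\Lambda^{**}\cong C$, with $\tau^\alpha$ acting as $\alpha$. Condition (B) holds because there is only one object. Condition (A) holds because its hypothesis makes $\tau^\alpha\sigma^\beta$ fix $Z(\beta)$ pointwise, so that $\alpha=\beta$.

\begin{example}[{taken from \cite{CEPSS}}]
Let $C=\{0,1\}^{\mathbb N}$. Let $\Lambda$ consist of the maps $z\mapsto w\,g(z)$, where $w$ is a finite word and $g$ lies in the Grigorchuk group $\langle a,b,c,d\rangle$. Here $a$ changes the first letter, and $b=(a,c)$, $c=(a,d)$, $d=(1,b)$. At each point of $C$, the four maps $1,b,c,d$ agree in pairs. So, in characteristic $2$, every orbit representation kills $1+T_b+T_c+T_d$. None of $b,c,d$ is the identity near $111\cdots$, so this element takes the value $1$ at that unit. Thus $K\Lambda$ is not simple.
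\end{example}

\begin{example}
Let $C=\mathbb Z_2^2$, where $\mathbb Z_2$ denotes the $2$-adic integers. Let $\Lambda$ consist of the maps $\alpha(z)=2^nAz+b$ with $n\ge0$, $A\in SL_2(\mathbb Z)$ and $b\in\mathbb Z^2$. This monoid embeds in a group, so $\G$ is Hausdorff. Choose $g,h\in SL_2(\mathbb Z)$ generating a free group of rank two, and put $S=T_g+T_g^*+T_h+T_h^*$.

The isometries $f\mapsto 2^n1_{\alpha(C)}\,(f\circ\alpha^{-1})$ of $L^2(C)$ satisfy (i)--(iv), and those of $g$ and $h$ fix the constants. So $S$ has norm $4$ in $C^*(\Lambda)$. By right cancellation, $\langle g,h\rangle$ acts freely on each source fibre $\G_x$. So $S$ has norm $2\sqrt3$ in $C^*_r(\G)$, by Kesten's computation \cite{K}. Thus $C^*(\Lambda)$ is not simple.
\end{example}

\section{Amenability}

We use the definition by approximate invariant densities (see \cite{AR} and \cite[Section 5.6]{BO}).

\begin{definition}\label{amenable}
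An ample groupoid $\mathcal H$ is \emph{amenable} if, for each compact $C\subseteq\mathcal H$ and each $\varepsilon>0$, there is $m\ge0$ in $C_c(\mathcal H)$ whose sum over each source fibre $\mathcal H_x$ is at most $1$, equals $1$ for $x\in s(C)\cup r(C)$, and such that
\[
\sum_{\xi\in\mathcal H_{r(\zeta)}}|m(\xi)-m(\xi\zeta)|\le\varepsilon\qquad(\zeta\in C).
\]
\end{definition}
Our $m$ will be a linear combination of indicator functions of compact open bisections. So it belongs to $C_c(\mathcal H)$, in the usual sense of Connes, even when $\mathcal H$ is not Hausdorff.

\subsection{Degrees and Zappa--Sz\'ep products}
Let $\Gamma$ be a submonoid of a group $Q$ with $\Gamma\cap\Gamma^{-1}=\{1\}$. Write $p\le q$ if $p^{-1}q\in\Gamma$. This is a left invariant partial order on $Q$. We assume:
\begin{enumerate}
\item[(J)] any two elements of $\Gamma$ that have a common upper bound have a least one.
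\end{enumerate}
This holds for the join-semilattices of \cite{OP}. Upper bounds of elements of $\Gamma$ lie in $\Gamma$, so suprema in $\Gamma$ are also suprema in $Q$.

Let $\Lambda$ be a finitely aligned \emph{$\Gamma$-graph}. This means that there is a multiplicative map $\dmap\colon\Lambda\to\Gamma$ such that each factorization $\dmap(\lambda)=pq$ in $\Gamma$ lifts to a unique factorization of $\lambda$. In other words, $\lambda$ has exactly one initial segment of each degree $p\in\Gamma$ with $p\le\dmap(\lambda)$.

\begin{lemma}\label{joins}
On a path $x$, the map $\dmap$ is injective, and $\lambda\le\mu$ is equivalent to $\dmap(\lambda)\le\dmap(\mu)$. Each nonempty finite set $A\subseteq x$ has a least upper bound $\sup A$ in $x$, namely the element of $x$ of degree $\sup\dmap(A)$.
\end{lemma}
\begin{proof}
Finitely many elements of $x$ are initial segments of a single $\nu\in x$, and so are determined by their degrees. If $\dmap(\lambda)\le\dmap(\mu)$, then $\mu$ has an initial segment of degree $\dmap(\lambda)$, which must be $\lambda$. The converse is clear. If $\nu\in x$ bounds $A$, then $\sup\dmap(A)$ exists by (J), and $\nu$ has an initial segment of that degree.
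\end{proof}

Let $(\Lambda,G,\varphi)$ be a category system \cite{BKQS}. Thus the group $G$ acts on the set $\Lambda$, commuting with $r$ and $s$, and $\varphi\colon G\times\Lambda\to G$ is a cocycle with $\varphi(g,v)=g$ for $v\in\Lambda^0$. The axioms make $M=\Lambda\rtimes^\varphi G=\Lambda\times G$ a category, with product
\[
(\alpha,g)(\beta,h)=(\alpha(g\cdot\beta),\varphi(g,\beta)h)\qquad\text{when }g\cdot r(\beta)=s(\alpha).
\]
We assume that the system is \emph{compatible}: $\dmap(g\cdot\alpha)=\dmap(\alpha)$.

The product formula shows that $M$ is left cancellative and that $(\alpha,g)M=\alpha\Lambda\times G$. Hence $M$ is finitely aligned, and its paths are the sets $x\times G$ with $x$ a path of $\Lambda$. By Proposition \ref{model}, the groupoid $\mathcal H=\G_{tight}(\Semi_M)$ has the same unit space $X$ as $\G$.

Call $u=\tau^{(\alpha,a)}\sigma^{(\beta,b)}$ \emph{basic} if $(\alpha,a)$ and $(\beta,b)$ have the same source. Put $\beta_u=\beta$ and $c_u=\dmap(\alpha)\dmap(\beta)^{-1}$. For $\lambda\in\beta\Lambda$, write $u(\lambda,1)=(\bar u(\lambda),k_u(\lambda))$. Since $(\lambda,h)=(\lambda,1)(s(\lambda),h)$, and since $(\lambda,h)\mapsto\dmap(\lambda)$ is multiplicative, we have
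\begin{equation}\label{basic}
u(\lambda,h)=(\bar u(\lambda),k_u(\lambda)h),\qquad \dmap(\bar u(\lambda))=c_u\dmap(\lambda).
\end{equation}
The map $\bar u\colon\beta\Lambda\to\alpha\Lambda$ is an order isomorphism with inverse $\overline{u^*}$. For $x\in Z(\beta)$, it sends $x\cap\beta\Lambda$ into $u\cdot x$.

\subsection{Selecting initial segments}
For $t\in Q$ we would like to select the initial segment of $x$ of degree $t$, but there may be none. So we take the largest segment whose degree lies in a finite window $tD$. This need not depend continuously on $x$, so we only look at finite sets of segments $L_0\subseteq L_1\subseteq\cdots$. The selection can grow at most $|D|$ times along this sequence, and where it pauses it is equivariant.

\begin{proposition}\label{select}
Suppose that $Q$ is amenable. Let $\Sigma=\Sigma^*$ be a finite set of basic elements, let $Y=\bigcup_{u\in\Sigma}Z(\beta_u)$, and let $\varepsilon>0$. There are a nonempty finite set $F\subseteq Q$, an integer $N\ge1$, and locally constant maps
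\[
Y\ni x\longmapsto x_{t,i}\in x\qquad(t\in F,\ 1\le i\le N)
\]
with the following property. If $u\in\Sigma$ and $x\in Z(\beta_u)$, then every $x_{t,i}$ extends $\beta_u$, and
\begin{equation}\label{match}
c_ut\in F,\qquad \bar u(x_{t,i})=(u\cdot x)_{c_ut,\,i}
\end{equation}
for at least $(1-2\varepsilon)|F|N$ pairs $(t,i)$.
\end{proposition}
\begin{proof}
Choose a F{\o}lner set $F\subseteq Q$ with $|c_uF\setminus F|\le\varepsilon|F|$ for all $u\in\Sigma$. Let $D$ consist of all the suprema that exist of nonempty subsets of
\[
\{t^{-1}\dmap(\beta_u):t\in F,\ u\in\Sigma\}.
\]
The set $D$ is finite. For $t\in F$, the set $tD$ contains every $\dmap(\beta_u)$, and it contains the supremum of each of its nonempty subsets that has one. Fix $N\ge2|D|/\varepsilon$.

Start with $L_0=\{\beta_u:u\in\Sigma\}$. Given a finite set $L_i\supseteq L_0$, define
\[
x_{t,i}=\sup\{\lambda\in x\cap L_i:\dmap(\lambda)\in tD\}\qquad(x\in Y,\ t\in F).
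\]
By Lemma \ref{joins}, this element of $x$ exists, has degree in $tD$, and extends every $\beta_u\in x$. It is locally constant in $x$: if $y\cap L_i=x\cap L_i$ and $x_{t,i}\in y$, then $y_{t,i}=x_{t,i}$, by the same lemma. Since $Y$ is compact, it takes finitely many values. So we may continue with the finite set
\[
L_{i+1}=L_i\cup\{\bar u(x_{t,i}):u\in\Sigma,\ t\in F,\ x\in Z(\beta_u)\}.
\]

Now fix $u\in\Sigma$ and $x\in Z(\beta_u)$, and write $y=u\cdot x$ and $c=c_u$. Suppose that $t,ct\in F$ and $1\le i\le N$. The element $\bar u(x_{t,i-1})$ lies in $y\cap L_i$ and has degree in $ctD$, so it is below $y_{ct,i}$. The same argument for $u^*$ gives $\bar u^{-1}(y_{ct,i})\le x_{t,i+1}$. Therefore
\begin{equation}\label{sandwich}
\bar u(x_{t,i-1})\le y_{ct,i}\le\bar u(x_{t,i+1}).
\end{equation}
The chain $x_{t,0}\le x_{t,1}\le\cdots$ has its degrees in $tD$, so it has fewer than $|D|$ strict steps. Hence $x_{t,i-1}=x_{t,i}=x_{t,i+1}$ for all but at most $2|D|\le\varepsilon N$ values of $i$. For these $i$, \eqref{sandwich} gives \eqref{match}. Finally, the condition $ct\in F$ excludes at most $\varepsilon|F|$ values of $t$.
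\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $\Gamma\subseteq Q$ satisfy \textup{(J)}, let $\Lambda$ be a finitely aligned $\Gamma$-graph, and let $(\Lambda,G,\varphi)$ be a compatible category system. If $Q$ and $G$ are amenable, then $\G_{tight}(\Semi_{\Lambda\rtimes^\varphi G})$ is amenable.
\end{theorem}
\begin{proof}
Let $C\subseteq\mathcal H$ be compact and let $\varepsilon>0$. By Subsection \ref{paths}, there is a finite set $\Sigma=\Sigma^*$ of basic elements whose germs cover $C$. Apply Proposition \ref{select}, and note that $s(C)\cup r(C)\subseteq Y$. As $u$, $x$, $t$ and $i$ vary, $k_u(x_{t,i})$ takes finitely many values $k$. Choose a F{\o}lner set $E\subseteq G$ with $|kE\setminus E|\le\varepsilon|E|$ for all of them.

Put $\Omega=F\times\{1,\dots,N\}\times E$. For $\omega=(t,i,h)\in\Omega$ and $x\in Y$, let
\[
\xi_\omega(x)=[\sigma^{(x_{t,i},h)},x]\in\mathcal H_x,
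\qquad\text{and define}\qquad
m=\frac1{|\Omega|}\sum_{\omega\in\Omega}1_{\xi_\omega(Y)}.
\]
Because $x_{t,i}$ is locally constant, each $\xi_\omega(Y)$ is a finite disjoint union of compact open bisections. On $\mathcal H_x$, the function $m$ is the average of the point masses at the $\xi_\omega(x)$ if $x\in Y$, and it is zero otherwise.

Let $\zeta=[u,x]$ with $u\in\Sigma$, and put $y=u\cdot x$. For $\omega=(t,i,h)$, set $\omega'=(c_ut,i,k_u(x_{t,i})h)$. For at least $(1-3\varepsilon)|\Omega|$ triples $\omega$, condition \eqref{match} holds and $\omega'\in\Omega$. For these triples, \eqref{basic} gives $u(x_{t,i},h)=(y_{c_ut,i},k_u(x_{t,i})h)$. Since $\sigma^{u(\mu)}u=\sigma^\mu$ for $\mu\in\dom u$, we get
\[
\xi_{\omega'}(y)\,\zeta=\xi_\omega(x).
\]
The map $\omega\mapsto\omega'$ is injective. So the two averages of point masses $\xi\mapsto m(\xi)$ and $\xi\mapsto m(\xi\zeta)$ on $\mathcal H_y$ share at least $(1-3\varepsilon)|\Omega|$ of their $|\Omega|$ terms. Hence
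\[
\sum_{\xi\in\mathcal H_y}|m(\xi)-m(\xi\zeta)|\le6\varepsilon.\qedhere
\]
\end{proof}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 8.16]{OP}. In the setting of that theorem, $\mathcal H$ is Hausdorff, so no convention about non-Hausdorff groupoids is involved. Indeed, $(\alpha,a)(\gamma,h)=(\beta,b)(\gamma,h)$ forces $\alpha=\beta$ and $a\cdot\gamma=b\cdot\gamma$, by unique factorization, and also $\varphi(a,\gamma)=\varphi(b,\gamma)$. Pseudo freeness then gives $a=b$. So $M$ is right cancellative.
\end{remark}

\begin{remark}
It is enough that the vertex stabilizers $G_v$ be amenable, rather than $G$. Choose a base vertex $o$ in each orbit, and elements $g_v$ with $g_v\cdot o=v$. If $v=s(x_{t,i})$ and $k=k_u(x_{t,i})$, then $k\cdot v=s(\bar u(x_{t,i}))$, because $u$ preserves sources. Choose F{\o}lner sets $E_o\subseteq G_o$ for the finitely many elements $g_{k\cdot v}^{-1}kg_v$ that arise. For each $(t,i)$, average over $h\in g_vE_o$ instead of $h\in E$. The estimate is unchanged. For pseudo free actions on graphs and row-finite $k$-graphs, this sufficient condition is proved, and shown to be necessary, in \cite[Theorem 3.15]{CN}.
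\end{remark}

\end{document}
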